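\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Decomposing $3$-edge-connected graphs of linear minimum degree into paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bar\'at--Thomassen conjecture, now a theorem, states that for every tree $T$
with $m$ edges there is a number $k_T$ such that every $k_T$-edge-connected graph
whose size is divisible by $m$ decomposes into copies of $T$. The known general
bounds on $k_T$ are exponential in $m$. We prove that every $3$-edge-connected graph
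with minimum degree at least $2\cdot10^{12}\ell$ and size divisible by $\ell$
decomposes into paths of length $\ell$. The connectivity is best possible, and the
degree is best possible up to the constant. In particular, $k_T=\Theta(m)$ for
paths. For arbitrary trees we prove that $k_T=O(m^4)$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$H$-decomposition} of a graph $G$ is a partition of $E(G)$ into edge sets of
copies of $H$. We write $P_\ell$ for the path with $\ell$ edges. For such a partition
to exist, $|E(H)|$ must divide $|E(G)|$. No simple characterization is expected,
since the decision problem is NP-complete for every connected $H$ with three or more
edges~\cite{DT}. Bar\'at and Thomassen~\cite{BT} conjectured that, when $H$ is a
tree, divisibility suffices in graphs of high edge-connectivity. This was confirmed
in 2017.

\begin{theorem}[Bensmail--Harutyunyan--Le--Merker--Thomass\'e~\cite{BHLMT}]
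For every tree $T$ with $m$ edges there is a number $k_T$ such that every
$k_T$-edge-connected graph whose size is divisible by $m$ has a $T$-decomposition.
\end{theorem}

We take $k_T$ to be the least such number and study its growth. The first cases of
the conjecture, among them stars and paths whose length is a power of two, were
settled by Thomassen~\cite{Th12,Th13}. Botler, Mota, Oshiro and
Wakabayashi~\cite{BMOW5} settled $P_5$ (see also Merker~\cite{Me}). They showed that
edge-connectivity $48$ suffices in bipartite graphs, which gives
$k_{P_5}\le 192+16\cdot5^{31}$ by the reduction of Bar\'at and Gerbner~\cite{BG} and
Thomassen~\cite{Th13}. They later showed~\cite{BMOW} that edge-connectivity
$O(\ell^2)$ suffices for $P_\ell$ in bipartite graphs. For general graphs, the best
bound that we know is due to Hasanvand~\cite{Has}: for any tree with $m$ edges,
edge-connectivity $O(m)$ and minimum degree $2^{O(m)}$ suffice.

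For paths, most of the connectivity can be traded for minimum degree. Bensmail,
Harutyunyan, Le and Thomass\'e~\cite{BHLT} proved that edge-connectivity $24$
suffices when the minimum degree is large enough in terms of $\ell$, and
Klimo\v{s}ov\'a and Thomass\'e~\cite{KT} lowered $24$ to $3$. We know of no
polynomial bound on the degree needed in these results. Our main theorem gives a
linear one.

\begin{theorem}\label{thm:main}
Let $\ell\ge1$. Every $3$-edge-connected graph with minimum degree at least
$2\cdot10^{12}\ell$ and size divisible by $\ell$ has a $P_\ell$-decomposition.
\end{theorem}

For arbitrary trees we make the degree in Hasanvand's theorem polynomial.

\begin{theorem}\label{thm:trees}
Let $T$ be a tree with $m\ge1$ edges. Every $10^4m$-edge-connected graph with minimum
degree at least $10^4m^4$ and size divisible by $m$ has a $T$-decomposition. In
particular, $k_T\le10^4m^4$.
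\end{theorem}

In Theorem~\ref{thm:main}, the number $3$ cannot be replaced by $2$, whatever the
minimum degree~\cite{BHLT}. For the degree, let $m\ge3$ and consider $K_m$ if $m$ is
odd, and $K_m$ minus a perfect matching if $m$ is even. This graph is
$(m-2)$-edge-connected, its size is divisible by $m$, and it has too few vertices to
contain a tree with $m$ edges. So the degree in Theorem~\ref{thm:main} has the right
order, and $k_{P_\ell}=\Theta(\ell)$.

From~\cite{BHLT} we take the plan of correcting parities with paths of length
divisible by $\ell$ and then cutting an Euler tour that has no short cycles (see
also~\cite{Le}). From~\cite{KT} we take the use of highly connected parts as
absorbers, and the use of a partition condition to exploit $3$-edge-connectivity.
Those papers build their paths at random, which cannot keep them apart when the
degree is linear. We instead pack a few paths inside the classes of a vertex
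colouring, using Haxell's matching theorem, and cover all other edges by Lov\'asz's
path decomposition theorem. The latter is used in a similar spirit in work on cycle
decompositions, for example in~\cite{BM}.

Section~\ref{sec:aux} collects notation and tools. In Section~\ref{sec:abs} we find
an absorber in every graph of large linear minimum degree. In Section~\ref{sec:main}
we join absorbers together and prove Theorem~\ref{thm:main}.
Theorem~\ref{thm:trees} is proved in Section~\ref{sec:trees}, and
Section~\ref{sec:end} discusses what remains open.

\section{Notation and auxiliary results}\label{sec:aux}

Graphs are finite and simple, while multigraphs may have parallel edges and loops. We
write $d_G(v)$ for the degree of a vertex $v$, and $d_G(X)$ for the number of edges
with exactly one end in a vertex set $X$. A \emph{cherry} is a path $uxu'$ of length
two; its \emph{centre} is $x$. Once $\ell$ is fixed, a trail is \emph{good} if each
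of its subtrails with at most $\ell$ edges is a path. A good trail whose length is
divisible by $\ell$ can be cut into copies of $P_\ell$.

We use two standard facts freely. Every graph has a spanning bipartite subgraph that
contains at least half of the edges of each cut (take a maximum cut). In a connected
multigraph, every vertex set of even size is the set of odd-degree vertices of some
subgraph.

\subsection{Spanning trees and orientations}

The next result combines Frank's orientation theorem with Edmonds' branching theorem.
It appears in this form in~\cite[Theorem~2.1]{Has}.

\begin{theorem}[Frank~\cite{Fr}; Edmonds~\cite{Ed}]\label{thm:frank}
Let $G$ be a loopless multigraph, $\kappa\ge1$ an integer, and $f$ a nonnegative
integer function on $V(G)$. Suppose that every partition $\Part$ of $V(G)$ has at
least
\[
\kappa(|\Part|-1)+\sum_{v\colon\{v\}\in\Part}f(v)
\]
edges between distinct parts. Then $G$ has $\kappa$ edge-disjoint spanning trees such
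that the remaining edges can be oriented with indegree at least $f(v)$ at every
vertex $v$.
\end{theorem}

With $f=0$ we recover the theorem of Nash-Williams and Tutte that a
$2\kappa$-edge-connected graph has $\kappa$ edge-disjoint spanning trees.

\begin{theorem}[Ellingham--Nam--Voss~{\cite[Theorem~20]{ENV}}]\label{thm:env}
Every $p$-edge-connected graph $G$ has a spanning tree $F$ with
$d_F(v)\le\lceil d_G(v)/p\rceil+2$ for every vertex $v$.
\end{theorem}

A family of edge-disjoint trails \emph{connects} a vertex set $A$ if all their ends
lie in $A$, and the multigraph on $A$ that has one edge joining the ends of each
trail is connected.

\begin{lemma}\label{lem:cherries}
Let $G$ be a bipartite graph that is the union of $2p$ edge-disjoint spanning trees,
and let $A$ be one of its classes. Then some family of cherries in $G$ connects $A$
and uses at most $d_G(v)/p+6$ edges at each vertex $v$.
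\end{lemma}

\begin{proof}
Divide the trees into two groups of $p$, and apply Theorem~\ref{thm:env} to the union
of each group. We get edge-disjoint spanning trees $F_1,F_2$ with
$d_{F_1}(v)+d_{F_2}(v)\le d_G(v)/p+6$. Add to $F_1$ a subgraph of $F_2$ with the same
odd-degree vertices. The result has an Euler tour, and we cut this tour at its visits
to $A$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $N$ be a connected multigraph in which a vertex $z_e$ is given for each edge $e$.
Then each edge $e=uu'$ can be replaced by one of $uz_e$ and $u'z_e$ so that the
resulting multigraph is connected.
\end{lemma}

\begin{proof}
Replace the edges one at a time. If $e$ is not a bridge of the current multigraph,
either choice works. Otherwise, join $z_e$ to the end of $e$ on the other side of the
bridge.
\end{proof}

\begin{theorem}[Lov\'asz--Thomassen--Wu--Zhang~\cite{LTWZ}]\label{thm:ltwz}
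Let $\mu\ge2$ and let $G$ be a $(3\mu-2)$-edge-connected loopless multigraph. If
$f\colon V(G)\to\mathbb{Z}$ satisfies $\sum_vf(v)\equiv|E(G)|\pmod\mu$, then $G$ has
an orientation in which each $v$ has outdegree congruent to $f(v)$ modulo $\mu$.
\end{theorem}

\subsection{Edge partitions and Euler tours}

\begin{theorem}[de Werra~\cite{dW}]\label{thm:werra}
For every $q\ge1$, the edges of a bipartite multigraph can be partitioned into $q$
classes so that each class has $\lfloor d(v)/q\rfloor$ or $\lceil d(v)/q\rceil$ edges
at each vertex $v$.
\end{theorem}

\begin{theorem}[Kotzig~\cite{Ko}]\label{thm:kotzig}
Let $\Gamma$ be a connected multigraph with even degrees in which both ends of every
edge are coloured. Suppose that at each vertex $v$ no colour appears on more than
$d_\Gamma(v)/2$ edge ends. Then $\Gamma$ has an Euler tour that always leaves a
vertex by an end whose colour differs from that of the end by which it arrived.
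\end{theorem}

(Loops and parallel edges cause no difficulty here, as they can be subdivided.)

Lov\'asz~\cite{Lo} proved that a graph in which all degrees are odd decomposes into
paths so that each vertex is an end of exactly one path. We need the following
consequence.

\begin{lemma}\label{lem:lovasz}
Let $V_1,V_2,V_3$ partition the vertex set of a graph $G$. Then $G$ decomposes into
paths, each given a \emph{type} $s\in\{1,2,3\}$, such that the paths of type $s$
avoid $V_s$ and each vertex is an end of at most two paths of each type. In
particular, each vertex is an end of at most four paths.
\end{lemma}

\begin{proof}
Give each edge a type $s$ such that it has no end in $V_s$. For each $s$, take the
graph formed by the edges of type $s$, attach a pendant edge to each of its vertices
of even degree, apply Lov\'asz's theorem, and delete the added edges.
\end{proof}

\subsection{Packing rooted trees}

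\begin{theorem}[Haxell~\cite{Hax}]\label{thm:haxell}
Let $(\mathcal F_i)_{i\in I}$ be finitely many families of sets of size at most $r$.
Suppose that, for every nonempty $J\subseteq I$ and every set $Y$ with
$|Y|\le(2r-1)(|J|-1)$, some member of $\bigcup_{i\in J}\mathcal F_i$ is disjoint from
$Y$. Then there are pairwise disjoint sets $F_i\in\mathcal F_i$, $i\in I$.
\end{theorem}

An \emph{$r$-request} at a vertex $v$ consists of a rooted tree with at most $r$
edges and a set $W$ of at most $r$ vertices with $v\notin W$. It is \emph{met} by any
copy of the tree that has its root at $v$ and avoids $W$.

\begin{lemma}\label{lem:routing}
Let $G$ have minimum degree at least $8r$, and suppose that at most $d_G(v)/(8r)$
$r$-requests are made at each vertex $v$. Then all of them can be met by
edge-disjoint subgraphs of $G$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:haxell} to the edge sets of the copies that meet each
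request. Let $J$ be a nonempty set of requests, and let $Y\subseteq E(G)$ satisfy
$|Y|<2r|J|$. Delete $Y$, and then repeatedly delete vertices of degree less than
$2r$. Let $X$ be the set of deleted vertices. Each edge incident with $X$ lies in $Y$
or disappears when a vertex is deleted. Hence
\[
\sum_{x\in X}d_G(x)\le2|Y|+4r|X|\le2|Y|+\frac12\sum_{x\in X}d_G(x).
\]
Thus $\sum_{x\in X}d_G(x)<8r|J|$, and fewer than $|J|$ requests are made at vertices
of $X$. So some request of $J$ is made at a vertex of the surviving graph. That graph
has minimum degree at least $2r$, so the request can be met greedily in it.
\end{proof}

\section{Balanced graphs and absorbers}\label{sec:abs}

In this section and the next we fix $\ell\ge2$ and put
\[
k=160,\qquad q=36k\ell,\qquad t=4\cdot10^7\ell,\qquad\Delta=8kt.
\]
Note that $t\ge40kq$ and $32\Delta\le2\cdot10^{12}\ell$.

\subsection{Balanced graphs}

\begin{definition}
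A graph $H$ is \emph{balanced} if it is bipartite and $t$-edge-connected, and has a
vertex colouring $\chi\colon V(H)\to\{1,\dots,k\}$, not necessarily proper, in which
every vertex $v$ has between $0.9\,d_H(v)/k$ and $1.1\,d_H(v)/k$ neighbours of each
colour.
\end{definition}

\begin{lemma}\label{lem:balanced}
Every graph with minimum degree at least $\Delta$ has a balanced subgraph.
\end{lemma}

\begin{proof}
Let $d=\Delta/2=4kt$. Take a spanning bipartite subgraph of minimum degree at least
$d$, with classes $A$ and $B$ where $|A|\ge|B|$, and keep exactly $d$ edges at each
vertex of $A$. Colour $B$ independently and uniformly at random with $k$ colours. For
$a\in A$, the number $d_j(a)$ of neighbours of colour $j$ has mean $d/k$ and variance
at most $d/k$. As $d\ge4k^3$,
\[
\mathbb{E}\min_jd_j(a)\ge\frac dk-\sum_j\mathbb{E}\Bigl|d_j(a)-\frac dk\Bigr|
\ge\frac dk-\sqrt{dk}\ge\frac d{2k}=2t.
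\]
So for some colouring of $B$ there is a family of at least $2t|A|\ge t|A\cup B|$
edge-disjoint stars, each with its centre in $A$ and exactly one leaf of each colour.

Following Mader~\cite{Ma}, take a minimal nonempty vertex set $X$ that contains more
than $t(|X|-1)$ of these stars. Let $H$ be the graph on $X$ formed by the stars
inside $X$. Clearly $|X|\ge2$. If $X$ is split into two nonempty parts, then by
minimality at most $t(|X|-2)$ stars lie within a part. So more than $t$ stars cross
the cut, and $H$ is $t$-edge-connected. Each vertex of $A\cap X$ has equally many
neighbours of each colour in $H$.

It remains to colour $A\cap X$, which we do at random. Split the neighbourhood in $H$
of each vertex of $B\cap X$ into groups of size between $t$ and $2t$. A group $S$
fails if some colour appears on it fewer than $0.9|S|/k$ or more than $1.1|S|/k$
times. By Chernoff's bound, this has probability at most $2ke^{-t/(300k)}$. Vertices
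of $A$ have degree at most $d$, so each group meets at most $2td=8kt^2$ groups. Since
$4\cdot8kt^2\cdot2ke^{-t/(300k)}<1$, the Lov\'asz Local Lemma~\cite{AS} gives a
colouring in which no group fails.
\end{proof}

\subsection{Absorbers}

A \emph{demand} in a graph $H$ is a triple $(v,a,W)$, where $v\in V(H)$,
$0\le a<\ell$, and $W$ is a set of at most $\ell$ vertices with $v\notin W$. It is
\emph{met} by any path of length $a$ in $H$ that starts at $v$ and avoids $W$.

\begin{definition}
A graph $H$ is an \emph{absorber} if the following holds for every list of demands
$(v_i,a_i,W_i)$ such that no vertex occurs more than nine times as $v_i$ and
$\sum_ia_i\equiv|E(H)|\pmod\ell$. The demands can be met by edge-disjoint paths so
that the remaining edges of $H$ have a $P_\ell$-decomposition.
\end{definition}

\begin{lemma}\label{lem:absorber}
Every balanced graph is an absorber.
\end{lemma}

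\begin{proof}
Let $H$ be balanced, with classes $A,B$ and colouring $\chi$, and put
\[
\omega(v)=\frac{d_H(v)}{kq}\ge40.
\]
Take a list of demands as in the definition. If $|E(H)|-\sum_ia_i$ is odd, then
$\ell$ is odd, and we ask for one more path, of length $\ell$, from an arbitrary
vertex. So we may assume that $|E(H)|-\sum_ia_i$ is even and divisible by $\ell$,
with at most ten demands at each vertex and $a_i\le\ell$ for all $i$.

\step{Step 1: reserving edges.}
The graph $H$ has $12kq$ edge-disjoint spanning trees. Divide them into three equal
groups and apply Lemma~\ref{lem:cherries} to each, with $p=2kq$. We obtain
edge-disjoint families of cherries $\C_1,\C_2,\C_3$ that connect $A$, $B$ and $A$,
respectively. Together they use at most $\omega(v)/2+18\le\omega(v)$ edges at each
vertex $v$. Call all other edges \emph{free}.

Let $H_0$ be the spanning subgraph formed by the free edges whose ends have the same
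colour. Every connected subgraph of $H_0$ is monochromatic, and
\[
0.8\,q\,\omega(v)\le d_{H_0}(v)\le1.1\,q\,\omega(v).
\]
For each ordered pair $(i,j)$ of distinct colours, use Theorem~\ref{thm:werra} to
split the free edges between colour $i$ in $A$ and colour $j$ in $B$ into $q$
classes. Let $M_s$ be the union of the $s$th classes. For every $s$, every vertex $v$
and every colour $j\ne\chi(v)$,
\begin{equation}\label{eq:M}
\text{$M_s$ has between $0.8\,\omega(v)$ and $1.2\,\omega(v)$ edges from $v$ to colour $j$.}
\end{equation}
A \emph{starter} is a pair $(y,x)$ such that either $yx\in M_1$ and $y\in A$, or
$yx\in M_2$ and $y\in B$. The edges of $M_3\cup\dots\cup M_{52}$ are called
\emph{exits}.

\step{Step 2: packing paths in $H_0$.}
A \emph{broom} at $x$ consists of a path from $x$, its \emph{handle}, and $\ell$
pendant edges attached to the last vertex of the handle. The handle has length $\ell$
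or $\ell+1$, whichever makes it end in $B$. We request the following in $H_0$:
\begin{itemize}
\item[(a)] for each demand, a path that meets it;
\item[(b)] for each $uxu'\in\C_1\cup\C_2$, a path of length $2\ell-1$ from $x$ that
avoids $u$ and $u'$;
\item[(c)] for each $uxu'\in\C_3$, a broom at $x$ that avoids $u$ and $u'$;
\item[(d)] for each starter $(y,x)$, a broom at $x$.
\end{itemize}
These are $3\ell$-requests, and the number made at a vertex $x$ is at most
\[
10+\frac{\omega(x)}2+1.2(k-1)\omega(x)\le1.2k\,\omega(x)\le\frac{d_{H_0}(x)}{24\ell}.
\]
By Lemma~\ref{lem:routing}, they can be met edge-disjointly.

The pendant edges ensure that at most $d_{H_0}(z)/\ell\le6336\,\omega(z)$ handles end
at a vertex $z\in B$. They have no other use, and we now discard them from the
brooms. By~\eqref{eq:M}, there are at least
$50\cdot159\cdot0.8\,\omega(z)=6360\,\omega(z)$ exits at $z$. So we may extend each
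handle by an exit of its own. We call the resulting paths \emph{tails}. A tail ends
in $A$, and its last vertex is the only one whose colour differs from that of its
first vertex.

Each cherry $uxu'$ now has a path or a tail that goes from $x$ to a vertex in the
class of $u$ and $u'$. By Lemma~\ref{lem:exchange}, we can prefix one of the edges
$ux$, $u'x$ to each of these so that the resulting families $\N_1,\N_2,\N_3$ again
connect $A$, $B$ and $A$, respectively. The members of $\N_1\cup\N_2$ are paths of
length $2\ell$.

\step{Step 3: correcting parities.}
Delete the edges of the paths from~(a). An even number of edges remains, so each of
$A$ and $B$ contains an even number of vertices of odd degree. Since $\N_1$ connects
$A$ and $\N_2$ connects $B$, we can delete some members of $\N_1\cup\N_2$ to obtain a
graph $H'$ in which all degrees are even. Each of these members splits into two
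copies of $P_\ell$, and $|E(H')|$ is divisible by $\ell$. It therefore suffices to
find a good trail that uses all edges of $H'$.

\step{Step 4: decomposing $H'$ into links.}
A \emph{link} is a good trail $w_0w_1\cdots w_n$ with $n>\ell$ such that
$w_1,\dots,w_\ell$ have a common colour, and so do $w_{n-\ell},\dots,w_{n-1}$. We
call these the colours of the two \emph{ends} of the link.

For a starter $(y,x)$, the edge $yx$ followed by the corresponding tail is a
\emph{buffer} from $y$ of colour $\chi(x)$. Each buffer and each member of $\N_3$ is
a path or a cycle of length at least $\ell+2$ whose inner vertices have one colour.
All of them are therefore links, and they are edge-disjoint in $H'$.

Apply Lemma~\ref{lem:lovasz} to the other edges of $H'$. Here $V_1$ consists of the
vertices of colours $1$ and $2$, $V_2$ of those of colours $3$ and $4$, and $V_3$ of
the rest. A path $Q$ of type $s$ has no vertex of colour $2s-1$ or $2s$. Extend $Q$
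at one end by a buffer from that end of colour $2s-1$, and at the other end by a
buffer from that end of colour $2s$. At most four buffers from each vertex are
needed, so by~\eqref{eq:M} we never have to use a buffer twice.

The extended trail is a link. Indeed, consider a subtrail with at most $\ell$ edges
that does not lie within a buffer. It consists of a subpath of $Q$, a possibly empty
sequence of distinct vertices of colour $2s-1$ on one side, and a similar sequence of
colour $2s$ on the other side. So it is a path.

The extended trails, the unused buffers and the members of $\N_3$ decompose $H'$ into
links.

\step{Step 5: joining the links.}
Let $\Gamma$ be the multigraph on $V(H)$ with one edge joining the ends of each link,
where edge ends are coloured as in the link. Its degrees have the same parities as
those of $H'$, so they are even. It is connected, because $\N_3$ connects $A$ and
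every vertex of $B$ has an unused buffer, which ends in $A$.

Fix a vertex $y$ and a colour $j$. A link end of colour $j$ at $y$ uses a starter
edge from $y$ to colour $j$, an exit from $y$ to colour $j$, or an edge of a cherry.
So there are at most
\[
1.2\,\omega(y)+50\cdot1.2\,\omega(y)+\omega(y)=62.2\,\omega(y)
\]
such ends. Counting only the unused buffers from $y$, we get
\[
d_\Gamma(y)\ge159\cdot0.8\,\omega(y)-4\ge124.4\,\omega(y).
\]
By Theorem~\ref{thm:kotzig}, the links can be joined into an Euler tour of $H'$ in
which consecutive links meet in ends of different colours. A subtrail with at most
$\ell$ edges either lies within a link or passes through exactly one junction. In the
second case it consists of two paths from the junction. The other vertices of these
two paths have one colour on one side and a different colour on the other, so the
subtrail is a path. Hence the tour is good.
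\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We remove absorbers from the graph for as long as possible. We then find paths that
join the absorbers in a tree-like way, and decompose all other edges into paths that
end in absorbers. The joining paths form a connector in the sense of West and
Wu~\cite{WW}. We obtain them by splitting off arcs in a digraph, as in~\cite{BFJ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\ell=1$ is trivial. Let $\ell\ge2$, and let $G$ be $3$-edge-connected, with
minimum degree at least $32\Delta$ and size divisible by $\ell$. Take a maximal
family $H_1,\dots,H_n$ of edge-disjoint balanced subgraphs of $G$, and let $R$ be the
spanning subgraph formed by the other edges. By Lemma~\ref{lem:balanced}, $n\ge1$ and
no subgraph of $R$ has minimum degree at least $\Delta$. So we can order $V(G)$ so
that each vertex has fewer than $\Delta$ earlier neighbours in $R$.

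Call a vertex \emph{rich} if it lies in some $H_i$, and \emph{poor} otherwise. A poor
vertex has at least $31\Delta$ later neighbours in $R$. Hence any set $X$ of poor
vertices has at least $31|X|$ later neighbours in total. By Hall's theorem, we can
give each poor vertex $31$ of its later neighbours, called its \emph{children}, so
that no vertex is a child of two vertices.

We build a multigraph $G^*$ from $R$ as follows.
\begin{itemize}
\item For each poor vertex $v$, add a vertex $v'$, replace each edge from $v$ to a
child $x$ by the edge $v'x$, and join $v$ to $v'$ by four parallel edges. Thus $v'$
has degree $35$.
\item For each $i$, add a vertex $h_i$, called a \emph{terminal}, and join it to
every vertex of $H_i$ by four parallel edges.
\end{itemize}
A cut of $G^*$ with at most three edges contains none of the parallel edges. It then
splits no $H_i$, and corresponds to a cut of $G$ of the same size. So $G^*$ is
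$3$-edge-connected.

\begin{claim}\label{cl:orient}
The multigraph $G^*$ has an orientation that contains a spanning out-arborescence
rooted at $h_1$, in which $d^-(v)\ge d^+(v)$ for all $v\in V(G)$, and
$d^-(v')\ge22$ for all poor $v$.
\end{claim}

\begin{proof}
Degrees in this proof are taken in $G^*$. Put $f(v)=\lceil d(v)/2\rceil-1$ for
$v\in V(G)$, $f(v')=21$ for poor $v$, and $f(h_i)=0$. It suffices to verify the
condition of Theorem~\ref{thm:frank} with $\kappa=1$, since we can then orient the
spanning tree away from $h_1$.

Let $\Part$ be a partition with at least two parts. Let $S$ be the set of vertices of
$G$ that form singleton parts, let $S'$ be the set of vertices $v'$ that form
singleton parts, and let $\Part'$ consist of all other parts. Twice the number of
edges between distinct parts equals $\sum_{X\in\Part}d(X)$. We have
$2(f(v)+1)\le d(v)+1$ for $v\in S$, and $2(f(v')+1)=d(v')+9$ for $v'\in S'$. So it is
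enough to show that
\begin{equation}\label{eq:surplus}
\sum_{X\in\Part'}\bigl(d(X)-2\bigr)\ge|S|+9|S'|.
\end{equation}
Since $d(X)\ge3$, we have $d(X)-2\ge d(X)/3$. The left side
of~\eqref{eq:surplus} is therefore at least $d(S\cup S')/3$.

All but at most $|S'|$ vertices of $S$ send four parallel edges out of $S\cup S'$.
Moreover, the $31|S'|$ edges from $S'$ to children end at distinct vertices of $G$,
so at most $|S|$ of them stay inside $S\cup S'$. Hence
\[
d(S\cup S')\ge4(|S|-|S'|)+31|S'|-|S|=3|S|+27|S'|,
\]
which gives~\eqref{eq:surplus}.
\end{proof}

\begin{claim}\label{cl:connect}
After renumbering $H_2,\dots,H_n$, there are indices $p(i)<i$ and edge-disjoint paths
$Q_i$ in $R$ for $2\le i\le n$, possibly of length zero, with the following
properties.
\begin{itemize}
\item[(i)] $Q_i$ has one end in $H_i$ and the other in $H_{p(i)}$.
\item[(ii)] For each $j$, every vertex of $H_j$ serves as the end in $H_j$ for at
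most four of these paths.
\item[(iii)] Every poor vertex is joined to at least five of its children by edges
that lie in no $Q_i$.
\end{itemize}
\end{claim}

\begin{proof}
Take the orientation from Claim~\ref{cl:orient}, with its arborescence $F$. Suppose
that a nonterminal vertex $w$ has two outgoing arcs in $F$. As
$d^-(w)\ge d^+(w)\ge2$, some arc $uw$ is not in $F$. Choose an arc $wx$ of $F$ such
that $u$ is not in the subtree rooted at $x$. In the digraph, replace $uw$ and $wx$
by a single arc $ux$, and in $F$, replace $wx$ by this arc. Then $F$ is still a
spanning arborescence, and $d^--d^+$ is unchanged at every vertex. The number of arcs
drops, so after finitely many such steps $F$ branches only at terminals.

For $i\ne1$, let $h_{p(i)}$ be the nearest terminal among the proper ancestors of
$h_i$ in $F$, and renumber so that $p(i)<i$. The paths of $F$ from $h_{p(i)}$ to
$h_i$ are arc-disjoint. Undoing the replacements turns them into arc-disjoint
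directed trails in $G^*$ with no terminal as an inner vertex. A vertex $v'$ has
outdegree at most $13$, so these trails use at most $26$ of its $31$ edges to
children.

Delete the first and last arc of each trail, and contract each $v'$ into $v$. This
gives a trail in $R$ from $H_{p(i)}$ to $H_i$. Let $Q_i$ be a path with the same ends
contained in this trail. Now (i) and (iii) hold, and (ii) holds because only four
edges join $h_j$ to any vertex.
\end{proof}

\begin{claim}\label{cl:stubs}
The edges of $R$ outside the paths $Q_i$ decompose into paths, called \emph{stubs},
each with a designated end that is rich, so that no vertex is the designated end of
more than five stubs.
\end{claim}

\begin{proof}
For each poor vertex, keep five children as in Claim~\ref{cl:connect}(iii) and forget
the others. We colour $V(G)$ with the colours $1,2,3$, following the order. A vertex
that is not a child gets colour $1$. Among the five children of a poor vertex $v$,
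one gets the colour of $v$ and two get each of the other two colours.

An \emph{access path} from a poor vertex $v$ begins with an edge to a child of some
colour $s$ different from the colour of $v$. While its current vertex is poor, it
continues to the child of colour $s$. It moves forward in the order, so it is a path
and it ends at a rich vertex. All its vertices except $v$ have colour $s$. No vertex
has two parents, so each vertex is a noninitial vertex of at most one access path. In
particular, the access paths are edge-disjoint.

Apply Lemma~\ref{lem:lovasz}, with the three colour classes, to the edges of $R$ that
lie in no $Q_i$ and in no access path. For each resulting path $Q$, of type $s$ say,
pick one end $v$. If $v$ is rich, designate it. If $v$ is poor, extend $Q$ by an
access path from $v$ of colour $s$, and designate the new end. There are two such
access paths, and at most two paths of type $s$ end at $v$, so no access path is
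needed twice. The extension is a path, because $Q$ has no vertex of colour $s$.

The unused access paths are also stubs, with their last vertices designated. A rich
vertex is designated at most four times as an end of a path from
Lemma~\ref{lem:lovasz}, and at most once as the end of an access path.
\end{proof}

Hand each stub to some $H_j$ that contains its designated end. In general, let $Z$ be
a good trail that ends at $v\in V(H_j)$ and has no edge in $H_j$. Its \emph{demand}
is $(v,a,W)$, where $a\equiv-|E(Z)|\pmod\ell$ and $W$ consists of the $\ell$ vertices
that precede $v$ on $Z$ (all the preceding vertices, if there are fewer). If a path
meets this demand, then appending it to $Z$ gives a good trail whose length is
divisible by $\ell$.

We treat $H_n,H_{n-1},\dots,H_1$ in this order. When the turn of $H_j$ comes, it has
been handed its stubs, and also one good trail for each $i$ with $p(i)=j$. The latter
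trail ends at the end of $Q_i$ in $H_j$. We list the demands of all these trails.

If $j>1$, we add one more demand $(v,a,W)$. Here $v$ is the end of $Q_j$ in $H_j$,
the set $W$ consists of the next $\ell$ vertices of $Q_j$ (or all of them), and $a$
is chosen so that the demanded lengths sum to $|E(H_j)|$ modulo $\ell$. By
Claims~\ref{cl:connect}(ii) and~\ref{cl:stubs}, there are at most nine demands at
each vertex. Lemma~\ref{lem:absorber} now decomposes $H_j$ and the trails handed to
it into copies of $P_\ell$ and one path that meets the added demand. This path,
reversed and followed by $Q_j$, is a good trail, which we hand to $H_{p(j)}$.

When $j=1$, every edge outside $H_1$ and the trails handed to it already lies in a
copy of $P_\ell$. Since $\ell$ divides $|E(G)|$, the demanded lengths sum to
$|E(H_1)|$ modulo $\ell$. A last application of Lemma~\ref{lem:absorber} completes
the decomposition.
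\end{proof}

\section{Arbitrary trees}\label{sec:trees}

Let $T$ be a tree with $m\ge2$ edges, and put $\lambda=4m^3$. Let $G$ be a bipartite
graph with classes $X,Y$, and name the classes of $T$ as $X_T,Y_T$. A vertex $v$ of
$G$ and a vertex $s$ of $T$ are \emph{compatible} if $v\in X$ and $s\in X_T$, or
$v\in Y$ and $s\in Y_T$. Consider a colouring of $E(G)$ whose colours are the edges
of $T$. It is \emph{equitable} if, for every compatible pair $v,s$, all colours
incident with $s$ appear equally often at $v$, and each appears at least $\lambda$
times.

Colourings of this kind were introduced by Merker~\cite{Me}. In~\cite{BHLMT} they
were turned into decompositions by matching edges at random and then repairing the
result, for $\lambda$ exponential in $m$. We show that a polynomial $\lambda$
suffices, and that no repair is needed. Our tool is the Local Lemma for permutations.

\begin{theorem}[Lu--Sz\'ekely~\cite{LS}; see~{\cite[Theorem~1.1]{HS}}]\label{thm:lll}
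Choose finitely many bijections between finite sets, independently and uniformly at
random. Consider finitely many events, each of which prescribes some values of these
bijections. Call two events \emph{adjacent} if they involve a common element of the
domain, or of the range, of the same bijection. Suppose that, for each event, the
probabilities of the adjacent events (itself included) sum to at most $1/4$. Then
with positive probability none of the events occurs.
\end{theorem}

This follows from the criterion in~\cite{HS} by giving each event twice its
probability as its weight.

\begin{lemma}\label{lem:inject}
If $G$ has an equitable colouring, then it has a $T$-decomposition.
\end{lemma}

\begin{proof}
Root $T$ at a leaf. Every edge $e$ of $T$ that is not incident with the root has a
parent edge $e^-$, which meets $e$ in a vertex $s$. For each such $e$ and each $v$
compatible with $s$, choose a random bijection from the edges of colour $e^-$ at $v$
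to the edges of colour $e$ at $v$. These bijections generate an equivalence relation
on $E(G)$. Each class has exactly one edge of each colour and defines a homomorphism
from $T$ to $G$. We must make all these homomorphisms injective.

Fix $g\in E(G)$ and distinct $s,s'\in V(T)$. We claim that the homomorphism of the
class of $g$ identifies $s$ and $s'$ with probability at most $1/\lambda$. This is
clear if $ss'$ is the colour of $g$. Otherwise, expose the class one colour at a
time, starting from $g$ and following the parent relation in either direction in a
fixed order. Each step uses a bijection that was not used before and reveals the
image of one new vertex of $T$. The new edge is uniformly distributed among at least
$\lambda$ edges at a known vertex, and these have distinct other ends because $G$ is
simple. The claim follows by considering the step that reveals the later of $s$ and
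$s'$.

For each pair $s,s'$, take the smallest set of colours that contains the $s$--$s'$
path of $T$ and is connected under the parent relation. A \emph{bad event} prescribes
the edges of these colours in one class, in such a way that $s$ and $s'$ have the
same image. It is of the form required in Theorem~\ref{thm:lll} and involves at most
$m$ edges of $G$. For fixed $s$, $s'$ and $g$, the bad events that involve $g$ are
mutually exclusive, so by the claim their probabilities sum to at most $1/\lambda$.
Adjacent events involve a common edge of $G$, and there are at most $m^2$ pairs
$s,s'$. So the sums in Theorem~\ref{thm:lll} are at most $m^3/\lambda=1/4$, and all
bad events can be avoided.
\end{proof}

The next lemma is a version of results of Merker~\cite{Me} and Hasanvand~\cite{Has}.
The division of the colours into three groups is Hasanvand's. We include a proof to
keep the paper self-contained.

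\begin{lemma}\label{lem:equitable}
Suppose that all degrees in $X$ are divisible by $m$, and that $G$ contains $204m$
spanning trees and a spanning subgraph of minimum degree at least $300m^4$, all
edge-disjoint. If $Y_T$ contains at least half of the leaves of $T$, then $G$ has an
equitable colouring.
\end{lemma}

\begin{proof}
Let $m_1$, $m_2$ and $m_3$ count the edges of $T$ whose end in $Y_T$ has degree $1$,
$2$ and at least $3$, respectively. The tree has at least $2+m_3/3$ leaves, so
$m_1\ge1$ and $m_3\le6m_1$. Put $\mu_2=2$ and $\mu_3=m_3$, and for $x\in X$ put
$n(x)=d_G(x)/m\ge300m^3$. Below we ignore any index $i$ with $m_i=0$. We first
partition $E(G)$ into sets $E_1,E_2,E_3$ such that, for all $x\in X$ and $y\in Y$,
\begin{equation}\label{eq:three}
d_{E_i}(x)=m_in(x),\qquad d_{E_i}(y)\ge2\lambda m_i,\qquad
\mu_i\mid d_{E_i}(y)\ \text{ if }i\in\{2,3\}.
\end{equation}

For $i=2,3$, apply Lemma~\ref{lem:cherries} with $p=\lceil16m/\mu_i\rceil$ to
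$3\mu_i$ disjoint groups of the given trees. This takes at most $102m$ trees for each
$i$. The cherries, viewed as edges, form a $3\mu_i$-edge-connected loopless
multigraph $N_i$ on $Y$. The number $z_i(x)$ of them with centre $x$ satisfies
\[
z_i(x)\le\mu_i\Bigl(\frac{n(x)}{32}+9\Bigr)\le\frac{\mu_in(x)}{16}.
\]
Put $z_1=z_2+z_3$. Since $\mu_2\le m_2$ and $\mu_2+\mu_3\le8m_1$, we have
$z_i(x)\le m_in(x)/2$ for all $i$.

By Theorem~\ref{thm:werra}, split the edges outside the cherries into $4m$ classes,
and put $m_i$ of these classes into $E_i$. This gives $E_i$ at least $2\lambda m_i$
edges at each $y\in Y$, and at most $m_in(x)/2$ edges at each $x\in X$. Distribute
the other edges outside the cherries so that $E_i$ has exactly $m_in(x)-z_i(x)$ edges
at each $x$.

Finally, each cherry of $N_i$ gives one edge to $E_i$ and the other to $E_1$. This
choice amounts to an orientation of $N_i$. Whatever the choice, the first condition
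in~\eqref{eq:three} holds, and so $\mu_i$ divides $|E_i|$. By
Theorem~\ref{thm:ltwz}, some choice makes every $d_{E_i}(y)$ divisible by $\mu_i$.
This proves~\eqref{eq:three}.

By Theorem~\ref{thm:werra}, split $E_1$ and $E_3$ into $m_1$ and $m_3$ classes, and
give them the corresponding colours. All degrees in $E_2$ are even, so $E_2$ has an
orientation with equal indegree and outdegree at each vertex. Let $b=m_2/2$, and add
fewer than $b$ loops at each $y\in Y$ to make its outdegree divisible by $b$. Split
each vertex into an in-copy and an out-copy, apply Theorem~\ref{thm:werra} with $b$
classes, and discard the loops. In each class, indegree equals outdegree at every
vertex. The common value is $n(x)$ at $x\in X$, and at least $2\lambda-b\ge\lambda$
at $y\in Y$. Match the classes with the vertices of degree two in $Y_T$. In each
class, colour the arcs that leave $X$ with one edge at the matched vertex, and the
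arcs that enter $X$ with the other. The resulting colouring is equitable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
We may assume that $m\ge2$. Let $G$ be as in the theorem. It has a spanning bipartite
subgraph $H$, with classes $A_1,A_2$, that is $5000m$-edge-connected and has minimum
degree at least $5000m^4$. Theorem~\ref{thm:frank} applies to $H$ with $\kappa=411m$
and $f=900m^4$, since every cut has at least $2\kappa$ edges and every degree is at
least $2\kappa+2f$. Divide the incoming arcs at each vertex into three sets of size
at least $300m^4$. We see that $H$ contains $411m$ spanning trees and three spanning
subgraphs $L_0,L_1,L_2$ of minimum degree at least $300m^4$, all edge-disjoint.

Remove copies of $T$ from $G-E(H)$ for as long as possible. What is left of $G-E(H)$
has no subgraph of minimum degree at least $m$, so it has an orientation with all
outdegrees less than $m$. Fix a leaf $s$ of $T$, and root $T-s$ at the neighbour of
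$s$. For each arc $vw$, request in $L_0$ a copy of $T-s$ that is rooted at $v$ and
avoids $w$. Lemma~\ref{lem:routing} with $r=m$ meets these requests, and so extends
the arcs to edge-disjoint copies of $T$. Remove these copies too. We are left with a
subgraph $H'$ of $H$ that contains $L_1$, $L_2$ and the spanning trees, and whose
size is divisible by $m$.

We finish as in~\cite{Th13,BMOW5}. For $i=1,2$, let $G_i$ consist of $L_i$ and $204m$
of the trees, with different trees for the two values of $i$. The other edges of $H'$
form a $3m$-edge-connected graph, whose size is congruent to $-|E(G_1)|-|E(G_2)|$
modulo $m$. By Theorem~\ref{thm:ltwz}, we can orient it so that each $v\in A_i$ has
outdegree congruent to $-d_{G_i}(v)$. Add to $G_i$ the arcs that leave $A_i$. Now
$G_1$ and $G_2$ decompose $H'$, and all vertices of $A_i$ have degree divisible by
$m$ in $G_i$. By Lemmas~\ref{lem:equitable} and~\ref{lem:inject}, each $G_i$ has a
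$T$-decomposition.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have not tried to optimize the constants, and the best constant in
Theorem~\ref{thm:main} is unknown. For $P_5$ in general graphs,
Theorem~\ref{thm:trees} lowers the bound of~\cite{BMOW5} to $6.25\cdot10^6$. For
short paths in bipartite graphs, the bounds of~\cite{BMOW5,BMOW}, such as $48$ for
$P_5$, remain numerically smaller than ours.

Theorem~\ref{thm:main} determines the order of $k_T$ for paths, and
Theorem~\ref{thm:ltwz} does so for stars. For general trees we only have
$m-1\le k_T\le10^4m^4$. We expect the lower bound to give the right order, but we
were not able to prove this.

\begin{conjecture}
There is a constant $C$ such that $k_T\le C|E(T)|$ for every tree $T$.
\end{conjecture}

The absorbers of Section~\ref{sec:abs} rely on cutting an Euler tour, and we know of
no substitute for this when the tree branches. In the proof of
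Theorem~\ref{thm:trees} the edge-connectivity is already linear, and the exponent $4$
comes from the value of $\lambda$ needed in Lemma~\ref{lem:inject}.

\end{document}
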